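# The THB-spline de Rham complex on box meshes: sharp box size and uniform stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkstra, Giannelli and Toshniwal proved that refinement by $(\mathbf p+\mathbf 1)$-boxes gives an exact THB-spline de Rham complex, and left its stability open. We show that $\mathbf q$-box refinement guarantees exactness if and only if $q_i\ge\lfloor p_i/m_i\rfloor$, where $m_i$ is the knot multiplicity. On admissible meshes of this kind we construct local commuting projections in every dimension, bounded in every $L^s$ independently of the number of levels. In dimensions $n\le3$ we prove uniform Poincaré inequalities and spectral correctness with no grading assumption. Counterexamples show that grading cannot be dropped for the projections when $n\ge2$, or for the Poincaré inequalities when $n\ge4$.

## 1. Setting and results

### 1.1 Setting

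Let $\Omega=[0,1]^n$. In each direction $i$ fix integers $p_i\ge m_i\ge1$ and $q_i\ge1$, and a partition of $[0,1]$ whose number of intervals is a multiple of $q_i$. Let $h$ and $h/\eta$ be the largest and smallest interval lengths over all directions. Level $\ell$ is obtained by $\ell$ bisections, and $h_\ell=2^{-\ell}h$.

At each level, every $q_i$-th breakpoint, starting from $0$, is a *node*. A *box* is a product of intervals between consecutive nodes. Elements and boxes are closed. Each box is the union of $2^n$ boxes of the next level. A *$\mathbf q$-box hierarchy* is a sequence
$$\Omega=\Omega_0\supseteq\Omega_1\supseteq\dots\supseteq\Omega_L,\qquad \Omega_\ell=\emptyset\ \text{ for }\ell>L,$$
in which $\Omega_{\ell+1}$ is a union of level-$\ell$ boxes. A level-$\ell$ element is *active* if it lies in $\Omega_\ell$ but not in $\Omega_{\ell+1}$.

In direction $i$, let $S^0_\ell$ be the $C^{p_i-m_i}$ splines of degree $p_i$ at level $\ell$, and let $S^1_\ell$ be their derivatives. Let $V^k_\ell$ consist of the forms $\sum_{|\sigma|=k}v_\sigma\,dx_\sigma$, where $v_\sigma$ lies in the tensor product with factor $S^1_\ell$ for $i\in\sigma$ and $S^0_\ell$ for $i\notin\sigma$. Write $V_\ell(D)$ for the forms that vanish outside $D$. The hierarchical complex is
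$$W^k=\sum_{\ell=0}^L V^k_\ell(\Omega_\ell),\qquad dW^k\subseteq W^{k+1}.$$
These spaces are spanned by the HB-splines, and equally by the THB-splines [2, 10]. As in [1], the hierarchy is *admissible of class $c$* if the scalar THB-splines of degree $\mathbf p$ that are nonzero on any given active element belong to at most $c$ successive levels.

All results hold for both of the following boundary conditions.

- *Natural:* $H\Lambda^k=\{u\in L^2:du\in L^2\}$.
- *Essential:* $H\Lambda^k$ is the closure of the compactly supported smooth forms, and the factors in $S^0_\ell$ are required to vanish at $0$ and $1$. The space $S^1_\ell$ is unchanged.

We call $W$ *exact* if $W\subset H\Lambda$ induces an isomorphism in cohomology. Unmarked norms are $L^2$ norms.

### 1.2 Previous results

Evans et al. [2] introduced the complex, gave sufficient conditions for exactness when $n=2$, and studied stability numerically. Shepherd and Toshniwal [3] gave sufficient conditions for every $n$. They require $\Omega_{\ell+1}$ to be a union of supports of level-$\ell$ scalar B-splines.

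Using [3], Dijkstra, Giannelli and Toshniwal [1, Theorem 5.1] proved that **$W$ is exact when $\mathbf q=\mathbf p+\mathbf 1$**. Related work gives a planar refinement algorithm [4], and extends the cohomology results to polar splines [5] and to BGG complexes on $(\mathbf p+\mathbf 1)$-boxes [6].

Stability is stated as an open problem in [1, §6.4], and the existence of bounded commuting projections is stated as open in [4, §2.2]. Such projections are known for tensor-product splines [7] and for certain planar multipatch spaces with non-matching interfaces [8]. I know of no earlier level-independent stability theorem for the hierarchical complex.

### 1.3 New results

**Theorem 1 (sharp box size).** *The complex $W$ is exact for every $\mathbf q$-box hierarchy if and only if*
$$q_i\ge\lfloor p_i/m_i\rfloor\quad\text{for all }i.\tag{$\star$}$$

In particular $\mathbf q=\mathbf p$ suffices, so the two applications in [1] can use the same meshes. At maximal smoothness an isolated interior $\mathbf p$-box contains no support of a coarse scalar B-spline, so this case lies outside [3].

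**Theorem 2 (local bounded commuting projections).** *Assume $(\star)$ and admissibility of class $c$. There are linear projections $\Pi^k:L^1\Lambda^k\to W^k$ such that $d\Pi^k=\Pi^{k+1}d$ on $H\Lambda^k$ and*
$$\|\Pi^ku\|_{L^s(e)}\le C\|u\|_{L^s(N_e)},\qquad \|\Pi^ku\|_{L^s(\Omega)}\le C\|u\|_{L^s(\Omega)}$$
*for every active element $e$ and every $1\le s\le\infty$. Here $N_e\supseteq e$, $\operatorname{diam}N_e\le C\operatorname{diam}e$, and each point lies in at most $C$ of the sets $N_e$. The constant depends only on $n,\mathbf p,\mathbf q,\eta,c$.*

Uniformly bounded commuting projections are the hypothesis under which [9, §3] proves stability and quasi-optimality of mixed methods for the Hodge Laplacian.

Now fix $0\le k\le n-1$. For $w\in dW^k$, let $Gw\in H\Lambda^k$ and $G_hw\in W^k$ be the solutions of $du=w$ of least $L^2$ norm. Thus $\|G_h\|$ is the discrete Poincaré constant. Let $\lambda_j$ and $\lambda_{j,h}$ be the nonzero eigenvalues of $(du,dv)=\lambda(u,v)$ on $H\Lambda^k$ and on $W^k$, in increasing order with multiplicity.

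**Theorem 3 (stability without grading).** *Assume $(\star)$ and let $k\in\{0,n-2,n-1\}$. For every $\mathbf q$-box hierarchy,*
$$\|G_hw-Gw\|\le Ch\|w\|\qquad(w\in dW^k),\tag{1}$$
$$|\lambda_{j,h}^{-1}-\lambda_j^{-1}|\le Ch^2\qquad(1\le j\le\dim dW^k).\tag{2}$$
*In particular $\|G_h\|^2\le\pi^{-2}+Ch^2$. The constant depends only on $n,\mathbf p,\mathbf q,\eta$. On admissible hierarchies the same holds for every $k$, with $C$ depending also on $c$.*

For $n\le3$ this covers all form degrees on all box hierarchies. In particular there are no spurious Maxwell eigenvalues.

**Theorem 4 (sharpness).** *Assume $(\star)$ and let $1\le k\le n-1$. Over any level-$0$ mesh there is a sequence of $\mathbf q$-box hierarchies along which:*

*(a) $\|\Pi^k\|_{L^2\to L^2}\to\infty$ for every choice of commuting projections onto $W$;*

*(b) $\|G_h\|\to\infty$, if $k\le n-3$.*

So the Poincaré inequality for $k$-forms is uniform over all box hierarchies **exactly** when $k\in\{0,n-2,n-1\}$. We do not treat meshes that are not of box type, or the dependence of the constants on the degree.

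## 2. Preliminaries

### 2.1 Removing the boundary

Extend the meshes and the sets $\Omega_\ell$ to $\mathbb R^n$ by reflection in the hyperplanes $x_i\in\mathbb Z$. Give integer knots multiplicity $p_i$; all other knots have multiplicity $m_i$. Integers are nodes.

Call a form *symmetric* if $g^*u=u$ for each such reflection $g$ in the natural case, or $g^*u=-u$ in the essential case. Symmetric extension commutes with $d$. It identifies $H\Lambda$ and $V_\ell(\Omega_\ell)$ with the symmetric members of the corresponding spaces on $\mathbb R^n$.

On $2\mathbb Z^n$-periodic forms, signed averaging over the $2^n$ coordinate sign changes defines a projection $\operatorname{Sym}$ onto symmetric forms. It commutes with $d$ and preserves each $V_\ell(\Omega_\ell)$.

In the constructions below we therefore work on $\mathbb R^n$, with local operators that preserve periodicity, and apply $\operatorname{Sym}$ at the end. Global norms are taken over one period. Local estimates survive this step because folding $\mathbb R^n$ onto $\Omega$ is $1$-Lipschitz and preserves the hierarchy.

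Let $D_\ell$ be the union of the level-$\ell$ boxes not contained in $\Omega_{\ell+1}$. It is the closure of the complement of $\Omega_{\ell+1}$, so $D_0\subseteq D_1\subseteq\dots\subseteq D_L=\mathbb R^n$.

### 2.2 Standard spline facts

A *B-spline form* is a tensor-product B-spline times the corresponding $dx_\sigma$. Besides inverse inequalities we use two standard facts [15].

**(S1)** The B-splines that are nonzero on an element are linearly independent there. The coefficient of a B-spline form $\beta$ in $v\in V_\ell$ is at most $C\|v\|_{L^\infty(e)}$ in modulus, for any level-$\ell$ element $e\subseteq\operatorname{supp}\beta$.

**(S2)** View the level-$\ell$ knot sequence, with repetitions, as a subsequence of the next one. A univariate B-spline is a combination, with strictly positive coefficients, of its *children*. These are the next-level B-splines whose knot windows lie between its first and last knots in that sequence. In several variables, children are taken factor by factor.

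### 2.3 Tensor-product homotopies

Let $X,Y$ be linear operators on univariate functions that reproduce constants. Put
$$X^0=X,\qquad X^1g=\Big(X\!\int g\Big)',\qquad Zg=(X-Y)\!\int g,$$
and define $Y^0,Y^1$ likewise. The choice of antiderivative is immaterial. The definition of $X^1$ is that of [7]. We have
$$(X^0f)'=X^1f',\qquad Zf'=(X^0-Y^0)f,\qquad (Zg)'=(X^1-Y^1)g.\tag{3}$$

Suppose such operators are given in each direction. Let $\hat X_i$ act on $u_\sigma dx_\sigma$ in the variable $x_i$, by $X^1$ if $i\in\sigma$ and by $X^0$ otherwise. Define $\hat Y_i$ likewise. Let $\hat Z_i(u_\sigma dx_\sigma)=(Zu_\sigma)\,\iota_idx_\sigma$, where $Z$ acts in $x_i$ and $\iota_i$ is contraction with $\partial/\partial x_i$.

By (3), $\hat X_i$ and $\hat Y_i$ commute with $d$. Since $\iota_i$ anticommutes with $dx_j\wedge$ for $j\ne i$, (3) also gives $d\hat Z_i+\hat Z_id=\hat X_i-\hat Y_i$. Write $X=\hat X_1\cdots\hat X_n$ and $Y=\hat Y_1\cdots\hat Y_n$ on forms, and set
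$$H(X,Y)=\sum_{i=1}^n\hat X_1\cdots\hat X_{i-1}\hat Z_i\hat Y_{i+1}\cdots\hat Y_n .$$
Telescoping gives
$$dX=Xd,\qquad d\,H(X,Y)+H(X,Y)\,d=X-Y\tag{4}$$
on forms whose coefficients are sums of products of univariate splines or smooth functions.

## 3. The projection and the proof of Theorem 1

Assume $(\star)$, which is equivalent to $(q_i+1)m_i\ge p_i+1$. Fix an integer $c\ge0$.

### 3.1 Single-level operators

We first work in one direction and omit its index.

*A B-spline $B\in S^0_\ell$ has at most one node in the interior of its support.* Otherwise it would have at least $(q+1)m\ge p+1$ interior knots and two end knots, whereas it has only $p+2$ knots.

Choose a level-$(\ell+c)$ element $E_B\subseteq\operatorname{supp}B$ as follows. If $B$ has an interior node $z$, take the element with left endpoint $z$. Otherwise take the leftmost one.

Given $f$, project it in $L^2(E_B)$ onto the polynomials of degree at most $p$; this makes sense for $f\in L^1$. Regard the resulting polynomial as a member of $S^0_\ell$, and let $\mu_B(f)$ be its $B$-coefficient. Define
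$$Q_\ell f=\sum_B\mu_B(f)B.$$
By (S1), $Q_\ell$ is a projection onto $S^0_\ell$, and $|\mu_B(f)|\le Ch_\ell^{-1}\|f\|_{L^1(E_B)}$. The placement of the functionals is in the spirit of Scott and Zhang [12].

For an interval $I=[a,b]$ between consecutive level-$\ell$ nodes, let $I^+$ be $I$ together with the next level-$(\ell+c)$ element on its right.

**Lemma 5.** *The restriction $(Q_\ell f)|_I$ depends only on $f|_{I^+}$. If $f\in S^0_{\ell+c}$ vanishes on $I$, then so does $Q_\ell f$.*

*Proof.* Let $B$ be nonzero on $I$. Either $\operatorname{supp}B\subseteq I$, or its unique interior node is $a$ or $b$. So $E_B\subseteq I$ unless that node is $b$, in which case $E_B$ is the added element of $I^+$. This proves the first claim.

For the second, only the case of the node $b$ needs an argument. Let $P$ be the polynomial piece of $f$ on $E_B$. The knot $b$ has the same multiplicity at levels $\ell$ and $\ell+c$. Hence the function equal to $0$ left of $b$ and to $P$ right of $b$ belongs to $S^0_\ell$. Both elements adjacent to $b$ lie in $\operatorname{supp}B$. By (S1), the $B$-coefficient of this function equals both $0$ and $\mu_B(f)$. ∎

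Applying Lemma 5 to the two halves of $I$ shows that $Q_{\ell+1}$ has the same two properties relative to $I$, $I^+$ and $S^0_{\ell+c}$. Using the antiderivative that vanishes at $a$, so do $Q^1_\ell$, $Q^1_{\ell+1}$ and $(Q_{\ell+1}-Q_\ell)\int$, with $S^1_{\ell+c}$ in place of $S^0_{\ell+c}$.

Now pass to forms as in §2.3. Then $Q_\ell$ is a projection onto $V_\ell$. For $\ell\ge1$ define operators with values in $V_\ell$ by
$$H_\ell=H(Q_\ell,Q_{\ell-1}),\qquad H'_\ell=Q_\ell-Q_{\ell-1}-dH_\ell .$$
For a level-$\ell$ box $K=\prod I_i$ put $K^+=\prod I_i^+$. The univariate operators of type $Q^0,Q^1$ map $L^1(I^+)$ to $L^\infty(I)$ with norm $O(h_\ell^{-1})$, and those of type $Z$ do so with norm $O(1)$. With the inverse inequality this gives
$$\|Q_\ell u\|_{L^\infty(K)}+h_\ell^{-1}\|H_{\ell+1}u\|_{L^\infty(K)}+\|H'_{\ell+1}u\|_{L^\infty(K)}\le Ch_\ell^{-n}\|u\|_{L^1(K^+)}.\tag{5}$$
By (4), (5) and density,
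$$dQ_\ell=Q_\ell d\quad\text{and}\quad H'_\ell=H_\ell d\qquad\text{on }H\Lambda.\tag{6}$$
Let $\bar u$ be the mean of $u$ over $K^+$. Since $Q_\ell$ reproduces constant forms, (5) and the Poincaré inequality give
$$\|Q_\ell u-\bar u\|_{L^\infty(K)}\le Ch_\ell^{1-n/2}\|\nabla u\|_{L^2(K^+)},\qquad \|u-Q_\ell u\|\le Ch_\ell\|\nabla u\|.\tag{7}$$

### 3.2 The multilevel projection

Suppose that
$$D_\ell\cap\Omega_{\ell+c+1}=\emptyset\quad\text{for all }\ell.\tag{8}$$
This always holds for $c=L$. For a level-$\ell$ box $K$, the set $K^+$ consists of level-$(\ell+c)$ elements that meet $K$. So (8) gives
$$K\subseteq D_\ell\ \Longrightarrow\ K^+\subseteq D_{\ell+c}.\tag{9}$$

**Lemma 6.** *Under (8), $H_\ell W\subseteq V_\ell(\Omega_\ell)$.*

*Proof.* Let $w\in V_j(\Omega_j)$, and let $K=\prod I_i\subseteq D_{\ell-1}$ be a level-$(\ell-1)$ box. We show that $H_\ell w=0$ on $K$.

If $j<\ell$, then $H_\ell w=0$, because $(Q_\ell-Q_{\ell-1})\int$ annihilates $S^1_{\ell-1}$.

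If $\ell\le j<\ell+c$, then by (S1) $w$ is a combination of level-$j$ B-spline forms that vanish on $K$. Each has a univariate factor that vanishes on the corresponding $I_i$. By Lemma 5 and the remarks after it, every univariate operator in $H_\ell$ preserves this vanishing.

If $j\ge\ell+c$, then $w=0$ on $K^+$ by (9), and (5) applies. ∎

Let $\operatorname{tr}_\ell:V_\ell\to V_\ell$ be the truncation of [10]. It deletes the B-spline forms supported in $\Omega_\ell$ from the expansion. Put $\tau_\ell=\operatorname{tr}_L\cdots\operatorname{tr}_\ell:V_\ell\to V_L$. Then
$$\tau_\ell v-v\in\sum_{j\ge\ell}V_j(\Omega_j)\subseteq W,\qquad \tau_\ell V_\ell(\Omega_\ell)=0.\tag{10}$$
Define
$$\boxed{\ \Pi u=Q_Lu-\sum_{\ell=1}^L\big(d\,\tau_\ell H_\ell u+\tau_\ell H'_\ell u\big).\ }\tag{11}$$
Truncation is used in scalar hierarchical quasi-interpolation by Speleers and Manni [11]. Here we truncate the homotopies between consecutive levels, which preserves commutation with $d$.

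**Proposition 7.** *Under $(\star)$ and (8), $\Pi$ is a projection onto $W$, and $d\Pi=\Pi d$ on $H\Lambda$.*

*Proof.* By (10) and $dW\subseteq W$, modulo $W$ we have
$$\Pi u\equiv Q_Lu-\sum_\ell(dH_\ell+H'_\ell)u=Q_0u\in W.$$
For $u\in H\Lambda$, (6) shows that both $d\Pi u$ and $\Pi du$ equal $Q_Ldu-\sum_\ell d\tau_\ell H_\ell du$.

For $w\in W$, Lemma 6 and (10) give $\tau_\ell H_\ell w=0$ and $\tau_\ell H'_\ell w=\tau_\ell H_\ell dw=0$. Hence $\Pi w=Q_Lw=w$. ∎

### 3.3 Proof of Theorem 1

*Sufficiency.* Take $c=L$. If $w\in W$ and $w=du$ with $u\in H\Lambda$, then $w=d\operatorname{Sym}\Pi u$. So the map on cohomology is injective. It is surjective because the cohomology of the cube is spanned by the constant $0$-form (natural case) or the constant $n$-form (essential case), and this form lies in $V_0$.

*Necessity.* We work on $\Omega$. An interval in $(0,1)$ made of $N$ elements contains $(N+1)m$ knots. For $a=0,1$, the splines of $S^a$ supported in it form a space of dimension
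$$\big((N+1)m-p-1+a\big)_+ .$$
Both dimensions are zero if $N<\lfloor p/m\rfloor$. Otherwise the second exceeds the first by one.

Suppose, say, that $q_1<\lfloor p_1/m_1\rfloor$. Let $N$ be the largest multiple of $q_1$ below $\lfloor p_1/m_1\rfloor$. Then $2N\ge N+q_1\ge\lfloor p_1/m_1\rfloor$.

Take $L$ large and $\Omega_0=\dots=\Omega_{L-1}=\Omega$. Let $\Omega_L\subset(0,1)^n$ be a rectangle of level-$(L-1)$ boxes, $N$ elements wide in direction $1$ and at least $p_i$ elements wide in the other directions. Then $V_{L-1}(\Omega_L)=0$, so
$$W=V_{L-1}\oplus V_L(\Omega_L).$$
Euler characteristics multiply under tensor products. The first summand has the Euler characteristic of the continuous complex, and the second has Euler characteristic $(-1)^n\ne0$. So $W$ is not exact. ∎

## 4. Proof of Theorem 2

**Lemma 8.** *Assume $(\star)$ and admissibility of class $c$. Then $\tau_\ell v=0$ on $\Omega_{\ell+c}$ for all $\ell\ge1$ and all $v\in V_\ell$, of any form degree. Moreover (8) holds.*

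*Proof.* The scalar B-splines on $\mathbb R^n$ restrict to the usual ones on $\Omega$, and truncation commutes with this restriction. So admissibility can be used on $\mathbb R^n$.

Let $e$ be active of level $j\ge\ell+c$. It lies in a level-$(j-1)$ box contained in $\Omega_j$. The $i$-th side of this box contains at least $(2q_i+1)m_i\ge p_i+2$ level-$j$ knots. Hence some scalar level-$j$ B-spline is supported in the box and is nonzero on $e$. Later truncations do not change it on $e$, so a level-$j$ THB-spline is nonzero on $e$. By admissibility, all THB-splines of level less than $\ell$ vanish on $e$.

The constant $1$ is a combination of the THB-splines of the hierarchy $\Omega_0,\dots,\Omega_{\ell-1}$. The operator $\tau_\ell$ maps each of these to zero or to a final THB-spline of level less than $\ell$. Hence $\tau_\ell1=0$ on $e$. The scalar level-$\ell$ B-splines $B$ sum to $1$, and $\tau_\ell B\ge0$ by (S2). So $\tau_\ell B=0$ on $e$ for every $B$.

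Now suppose that a B-spline form $\beta_\ell$ has $\tau_\ell\beta_\ell\ne0$ on $e$. By (S2) there is a chain $\beta_\ell,\dots,\beta_L$, each a child of its predecessor, with $\operatorname{supp}\beta_r\not\subseteq\Omega_r$ for all $r$ and with $\beta_L\ne0$ on $e$.

In each factor of degree $p_i-1$ of each $\beta_r$, append the next level-$r$ knot to the right of the knot window. This produces scalar B-splines $B_r$ with larger supports. It preserves the child relation, because the fine knot following the child's last knot comes no later than the coarse knot following the parent's last knot. Positivity in (S2) gives $\tau_\ell B_\ell\ne0$ on $e$, a contradiction.

Finally, the continuous function $\tau_\ell1$ equals $1$ on $D_{\ell-1}$ by (10), and $0$ on $\Omega_{\ell+c}$. These sets are therefore disjoint. ∎

Proposition 7 now applies with the admissibility class $c$. It remains to bound $\Pi$.

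Let $e$ be active of level $j$. For $\ell>j$, (10) shows that $\tau_\ell$ changes nothing on $e$, so these terms of (11) telescope. The terms with $\ell\le j-c$ vanish on $e$ by Lemma 8. Thus
$$\Pi u=Q_ju-\sum_{\max(0,j-c)<\ell\le j}\big(d\tau_\ell H_\ell u+\tau_\ell H'_\ell u\big)\qquad\text{on }e.\tag{12}$$
This sum has at most $c$ terms, and $h_\ell\simeq h_j$ in each.

For $v=\sum a_\beta\beta\in V_\ell$, only those $\beta$ that are nonzero on $e$ and not supported in $\Omega_\ell$ contribute to $\tau_\ell v|_e$. There are boundedly many of them. Each is nonzero on some level-$(\ell-1)$ box $K_\beta\subseteq D_{\ell-1}$, and $|a_\beta|\le C\|v\|_{L^\infty(K_\beta)}$ by (S1). Also $\tau_\ell\beta$ is polynomial on $e$ with $|\tau_\ell\beta|\le|\beta|\le1$, so $|d\tau_\ell\beta|\le Ch_j^{-1}$ there.

Apply (5) on the boxes $K_\beta$ and on the level-$j$ box containing $e$. With (9), we obtain
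$$\|\Pi u\|_{L^\infty(e)}\le Ch_j^{-n}\|u\|_{L^1(N_e)},\qquad N_e=\{x\in D_{j+c}:\operatorname{dist}(x,e)\le C_1h_j\}.\tag{13}$$
Hölder's inequality gives the local $L^s$ bound.

To bound the overlap, fix $x$ and let $r$ be the least index with $x\in D_r$. If $x\in N_e$, then $j\ge r-c$. If also $j>r+c$, then $e\subseteq\Omega_{r+c+1}$. By (8), this set and $D_r$ are disjoint unions of closed level-$(r+c)$ elements, so their distance is at least $h_{r+c}/\eta$. Hence $C_1h_j\ge h_{r+c}/\eta$.

So only boundedly many levels $j$ occur, each with boundedly many elements. Summing the local bounds gives the global one. ∎

## 5. Proof of Theorem 3

Let $\Delta$ be the nonnegative componentwise Laplacian on periodic forms, with $\Delta^{-1}=0$ on constants. Then $Gw=d^*\Delta^{-1}w$. Fourier series give
$$\|\nabla Gw\|=\|w\|,\qquad \|Gw\|\le\pi^{-1}\|w\|.$$
Since $Gw$ is orthogonal to closed forms, every $v\in H\Lambda^k$ with $dv=w$ satisfies
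$$\|v\|^2=\|Gw\|^2+\|v-Gw\|^2.\tag{14}$$
Put $u=Gw$. By (14), to prove (1) it suffices to find one $u_h\in W^k$ with
$$du_h=w,\qquad \|u-u_h\|\le Ch\|w\|.\tag{15}$$

On an admissible hierarchy take $u_h=\Pi u$. Then $u-u_h=(1-\Pi)(u-Q_0u)$, and Theorem 2 and (7) give (15). For $k=0$, on any hierarchy, $u$ itself lies in $W^0$.

So assume that $\max(1,n-2)\le k\le n-1$ and that the hierarchy is arbitrary. We use the operators $Q_\ell$ with $c=0$, and we do not assume (8). Since $w$ is bounded, Calderón–Zygmund theory gives $u\in W^{1,s}$ for all $s<\infty$. In particular $u$ is continuous.

### 5.1 Face integrals

The following lemma is the only place where $k\ge n-2$ is used. For $n=3$ and $k=1$ it is the familiar bound for edge interpolation of $H^1$ fields with discrete curl; see Hiptmair [13].

**Lemma 9.** *Let $F$ be a $k$-face of the unit cube, with $\max(1,n-2)\le k\le n-1$, and let $n<s<\infty$. For $k$-forms $v\in W^{1,s}$ on the cube,*
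$$\Big|\int_Fv\Big|\le C\big(\|v\|_{H^1}+\|dv\|_{L^s}\big).$$

*Proof.* We use the regularized Poincaré operators $\mathcal P$ of Costabel and McIntosh [14]. On a cube they are bounded from $W^{j,t}$ to $W^{j+1,t}$ for $j\ge0$ and $1<t<\infty$. They satisfy $v=d\mathcal Pv+\mathcal Pdv$ in positive form degree. Here $\mathcal Pv\in W^{2,s}\subset C^1$, so
$$\int_Fv=\int_{\partial F}\mathcal Pv+\int_F\mathcal Pdv.$$
The faces of $\partial F$ have codimension $n-k+1\le3$, so $H^2$ has $L^2$ traces on them. This bounds the first term by $C\|v\|_{H^1}$. The embedding $W^{1,s}\subset C^0$ bounds the second by $C\|dv\|_{L^s}$. ∎

Let $K\subseteq D_\ell$ be a level-$\ell$ box. On $K$ the form $du=w$ is a level-$\ell$ spline, so $\|du\|_{L^\infty(K)}\le Ch_\ell^{-n/2}\|\nabla u\|_{L^2(K)}$. Apply Lemma 9 to $u-\bar u$ after scaling, and use (7). For each $k$-face $F$ of $K$,
$$\Big|\int_F(u-Q_\ell u)\Big|\le Ch_\ell^{k+1-n/2}\|\nabla u\|_{L^2(K^+)}.\tag{16}$$

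### 5.2 Whitney forms on the box grid

In one direction, assign each B-spline of $S^0_\ell$ to its interior node. If it has none, assign it to the left end of the node interval containing its support. Let $\varphi_z$ be the sum of the B-splines assigned to $z$.

The $\varphi_z$ sum to $1$. Each is supported in the two node intervals adjacent to $z$, and $\varphi_z(z')=\delta_{zz'}$ at nodes. Hence $J_\ell f=\sum_zf(z)\varphi_z$ is a projection that reproduces constants. Moreover
$$J^1_\ell g=\sum_I\Big(\int_Ig\Big)\psi_I,\qquad \psi_{[a,b]}=\varphi_b'\,\mathbf 1_{[a,b]}.$$
On forms this gives
$$J_\ell v=\sum_F\Big(\int_Fv\Big)\omega_F.$$
The sum runs over faces of level-$\ell$ boxes of the appropriate dimension, and $\omega_F\in V_\ell$ is the corresponding product of factors $\varphi_z$ and $\psi_I\,dx_i$. It vanishes on boxes that do not contain $F$, and
$$|\omega_F|\le Ch_\ell^{-\dim F},\qquad \int_{\tilde F}\omega_F=\delta_{F\tilde F},\qquad d\omega_F=\sum_{F'}[F':F]\,\omega_{F'},$$
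where $[F':F]$ is the incidence number.

Let $R_\ell=H(\mathrm{id},J_\ell)$. It maps each of $V_\ell$ and $V_{\ell+1}$ into itself, lowering the form degree by one. On these spaces,
$$dR_\ell+R_\ell d=\mathrm{id}-J_\ell,\qquad J_\ell R_\ell=0,\qquad \|R_\ell v\|\le Ch_\ell\|v\|.\tag{17}$$
The first identity is (4). The second follows from the univariate identity $J_\ell(\mathrm{id}-J_\ell)=0$. The bound holds because each term contains one integration over a node interval. For a level-$\ell$ box $K$, both $J_\ell v|_K$ and $R_\ell v|_K$ depend only on $v|_K$.

### 5.3 A potential at each level

We construct $u_\ell\in V^k_\ell$ such that:

1. $\|u-u_\ell\|\le Ch_\ell\|w\|$;
2. $\int_Fu_\ell=\int_Fu$ for every $k$-face $F$ of a level-$\ell$ box in $D_\ell$;
3. $du_\ell=w$ on $D_\ell$.

On $D_\ell$, the form $w$ agrees with a member of $V_\ell^{k+1}$. Delete from that member all B-spline forms that vanish on $D_\ell$, and call the result $w_\ell$. Then $w_\ell=w$ on $D_\ell$, and $\|w_\ell\|\le C\|w\|$ by (S1). Put $g_\ell=w_\ell-Q_\ell w$, so that $\|g_\ell\|\le C\|w\|$. Define
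$$u_\ell=Q_\ell u+\sum_{F\subseteq D_\ell}\Big(\int_F(u-Q_\ell u)\Big)\omega_F+R_\ell g_\ell .$$
Property 1 follows from (7), (16) and (17). Property 2 follows from $J_\ell R_\ell=0$.

For property 3, let $K\subseteq D_\ell$ be a level-$\ell$ box. On $K$ we have $g_\ell=d(u-Q_\ell u)$, and so $dg_\ell=0$ there. For each $(k+1)$-face $F'$ of $K$,
$$\int_{\partial F'}(u-Q_\ell u)=\int_{F'}g_\ell .$$
Indeed, Stokes' formula holds on almost every slice of $K$ parallel to $F'$, and both sides are continuous in the variables normal to $F'$.

The derivative of the sum over $F$ is therefore $J_\ell g_\ell$ on $K$. By (17), $dR_\ell g_\ell=g_\ell-J_\ell g_\ell$ on $K$. Hence $du_\ell=Q_\ell w+g_\ell=w$ on $K$.

### 5.4 Summing over levels

Put $v_\ell=u_\ell-u_{\ell-1}\in V_\ell$, and let $K\subseteq D_{\ell-1}$ be a level-$(\ell-1)$ box. By property 3, $dv_\ell=0$ on $K$. Each $k$-face of $K$ is a union of level-$\ell$ $k$-faces in $D_\ell$, so property 2 gives $J_{\ell-1}v_\ell=0$ on $K$. By (17), $v_\ell=dR_{\ell-1}v_\ell$ on $K$. Therefore
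$$a_\ell:=v_\ell-dR_{\ell-1}v_\ell\in V_\ell(\Omega_\ell).$$
By (17), the inverse inequality and property 1,
$$\|a_\ell\|\le C\|v_\ell\|\le Ch_\ell\|w\|.$$
Set $u_h=u_0+\sum_{\ell=1}^La_\ell\in W^k$. Then $du_h=du_L=w$, and
$$\|u-u_h\|\le C\sum_{\ell\ge0}h_\ell\|w\|\le Ch\|w\|.$$
After applying $\operatorname{Sym}$, this proves (15) and hence (1).

### 5.5 Eigenvalues

Regard $G$ as a compact operator on $dH\Lambda^k$, and let $P$ be the orthogonal projection of this space onto $dW^k$. In terms of singular values, $\lambda_j^{-1}=s_j(G)^2$ and $\lambda_{j,h}^{-1}=s_j(G_h)^2$. By (1), (14) and the min–max principle,
$$0\le s_j(G_h)^2-s_j(GP)^2\le Ch^2 .$$
Next, $G^*f=d\Delta^{-1}f$ satisfies $\|\nabla G^*f\|\le\|f\|$, and $\operatorname{Sym}Q_0G^*f\in dW^k$ by (6). So (7) gives $\|(1-P)G^*\|\le Ch$. By Weyl's inequality,
$$|s_j(G)^2-s_j(GP)^2|\le\|G(1-P)G^*\|\le Ch^2 .$$
Together these prove (2). ∎

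**Remark.** For $k=n-1$ with natural boundary conditions, the $H(\mathrm{div})$ inf-sup constant equals $(1+\lambda_{1,h}^{-1})^{-1/2}$. On $[0,2]^2$ one has $\lambda_1=\pi^2/2$. So Theorem 3 gives the value $(1+2/\pi^2)^{-1/2}+O(h^2)$ on every box hierarchy. The limit $0.9118675\ldots$ agrees with the values computed in [1, Table 1].

## 6. Proof of Theorem 4

We work on $\Omega$, with coordinates $(y,x)\in\mathbb R^k\times\mathbb R^{n-k}$. Constants in this section are independent of $L$ and $\varepsilon$.

### 6.1 The meshes

Level $3$ has at least eight boxes in each direction. Choose a level-$3$ box $F$ in the $y$-variables such that $F$ and the union $U$ of its $3^k-1$ neighbours lie in $(0,1)^k$. Choose level-$3$ boxes $K_0,K_1\subset(0,1)^{n-k}$ with a common vertex $z$, such that $K_0\subseteq\{x\le z\}$ and $K_1\subseteq\{x\ge z\}$ componentwise. Put
$$A_0=F\times K_0,\qquad A_1=U\times K_1,\qquad A=A_0\cup A_1,\qquad \Sigma=A_0\cap A_1=\partial F\times\{z\}.$$
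Take $\Omega_0=\dots=\Omega_3=\Omega$ and $\Omega_4=\dots=\Omega_L=\overline{\Omega\setminus A}$. Then $W|_A=V_3|_A$ is a finite-dimensional space independent of $L$.

### 6.2 A constraint on closed discrete forms

Define the $L^2$-bounded functional
$$\Phi(v)=\frac1{|K_1|}\int_{K_1}\Big(\int_{F\times\{x\}}v\Big)dx .$$
Let $u\in W^k$ be closed, and put $\phi(x)=\int_{F\times\{x\}}u$. This function is Lipschitz, and $|\phi(z)|\le C\|u\|_{L^\infty(A_0)}$. Since $du=0$,
$$\partial_{x_i}\phi=\pm\int_{\partial F\times\{x\}}\iota_{\partial/\partial x_i}u .$$
Each component in this integral is continuous across the face of $F$ on which it is integrated. Hence $|\nabla\phi|\le C\|u\|_{L^\infty(A_1)}$ almost everywhere on $K_1$. Equivalence of norms on $V_3|_A$ now gives $|\Phi(u)|\le C\|u\|_{L^2(A)}$.

If $v\in W^k$ vanishes on $A$, then $|\Phi(v)|\le|\Phi(v-u)|+|\Phi(u)|\le C\|v-u\|$. Thus
$$|\Phi(v)|\le C\operatorname{dist}(v,\,W^k\cap\ker d)\qquad\text{whenever }v\in W^k,\ v|_A=0.\tag{18}$$

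### 6.3 Test forms

Let $\rho_0,\rho_1,\rho$ be the distances to $A_0,A_1,\Sigma$. We have
$$\operatorname{dist}(y,\partial F)^2=\operatorname{dist}(y,F)^2+\operatorname{dist}(y,U)^2\quad(y\in F),$$
while $\operatorname{dist}(y,\partial F)=\operatorname{dist}(y,F)$ for $y\notin F$. Also
$$|x-z|^2\le\operatorname{dist}(x,K_0)^2+\operatorname{dist}(x,K_1)^2 .$$
Hence $\rho^2\le\rho_0^2+\rho_1^2$.

Compose $\rho_0/(\rho_0+\rho_1)$ with a Lipschitz function equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. This gives a bounded function $\theta$ on $\Omega\setminus\Sigma$ with $|\nabla\theta|\le C/\rho$. It equals $0$ near $A_0\setminus\Sigma$ and $1$ near $A_1\setminus\Sigma$.

Choose $f\in C_c^\infty(\operatorname{int}F)$ with $\int f=1$. Choose $\zeta\in C_c^\infty((0,1)^n)$ equal to $1$ near $(F\cup U)\times K_1$. Set
$$\xi=\zeta\Big(\int_0^{y_1}f(t,y_2,\dots,y_k)\,dt\Big)dy_2\wedge\dots\wedge dy_k,\qquad \alpha=d(\theta\xi)\ \text{ on }\Omega\setminus\Sigma .$$
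Then $|\alpha|\le C/\rho$. Since $d\xi=0$ near $A_1$, the form $\alpha$ vanishes near $A\setminus\Sigma$. For $x\in K_1\setminus\{z\}$ we have $\theta=1$ on $\partial F\times\{x\}$, so Stokes' formula gives $\Phi(\alpha)=1$.

Let $\chi_\varepsilon$ equal $0$ for $\rho\le\varepsilon^2$, equal $1$ for $\rho\ge\varepsilon$, and equal $\log(\rho/\varepsilon^2)/\log(1/\varepsilon)$ in between. The set $\{\rho<t\}$ has volume at most $Ct^{n-k+1}$. Summing over dyadic shells gives
$$\int|\nabla\chi_\varepsilon|^2\rho^{-a}\le\frac{C}{\log(1/\varepsilon)}\qquad\text{for }0\le a\le n-k-1.\tag{19}$$

Put $v_\varepsilon=\chi_\varepsilon\alpha\in H\Lambda^k$. Its support is compact in $(0,1)^n\setminus A$. Since $1/\rho$ is integrable, $\Phi(v_\varepsilon)\to1$ as $\varepsilon\to0$. Using (19) with $a=0$ and $a=2$,
$$\|v_\varepsilon-d(\chi_\varepsilon\theta\xi)\|=\|d\chi_\varepsilon\wedge\theta\xi\|\to0,\tag{20}$$
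$$\|dv_\varepsilon\|=\|d\chi_\varepsilon\wedge\alpha\|\to0\qquad\text{if }k\le n-3.\tag{21}$$

### 6.4 Conclusion

Use $Q_L$ with $c=0$. By (5)–(7), $Q_Lv_\varepsilon\to v_\varepsilon$ in $H\Lambda^k$ as $L\to\infty$, and the support grows by at most $Ch_L$. Choose $L=L(\varepsilon)$ so large that $\tilde v_\varepsilon=Q_Lv_\varepsilon$ is supported in $(0,1)^n\setminus A$ and is within $\varepsilon$ of $v_\varepsilon$ in $H\Lambda^k$.

Then $\tilde v_\varepsilon\in W^k$ for either boundary condition. By (18), for small $\varepsilon$,
$$\operatorname{dist}(\tilde v_\varepsilon,\,W^k\cap\ker d)\ge c_0>0 .$$

(a) Let $\Pi$ be any commuting projections onto $W$. The form $\Pi^kd(\chi_\varepsilon\theta\xi)$ is closed and lies in $W^k$, so
$$c_0\le\big\|\Pi^k\big(\tilde v_\varepsilon-d(\chi_\varepsilon\theta\xi)\big)\big\| .$$
By (20) the argument of $\Pi^k$ tends to zero in $L^2$. Hence $\|\Pi^k\|\to\infty$.

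(b) We have $\|G_hd\tilde v_\varepsilon\|=\operatorname{dist}(\tilde v_\varepsilon,W^k\cap\ker d)\ge c_0$, while $\|d\tilde v_\varepsilon\|\to0$ by (21). Hence $\|G_h\|\to\infty$. ∎
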